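\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times,hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\eqt}{eqt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{DE}[theorem]{Definition}
\newtheorem{QU}[theorem]{Question}
\newcounter{claimnb}[theorem]
\renewcommand{\theclaimnb}{\arabic{claimnb}}
\newtheorem{claim}[claimnb]{Claim}
\newenvironment{cproof}
{\begin{proof}[Proof of Claim.]\renewcommand{\qedsymbol}{$\Diamond$}}
{\end{proof}}

\title{On packing dijoins by rounding net outdegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdi, Cornu\'ejols and Zlatin proved that if all dicuts of a digraph have at least $\tau\geq 2$ arcs, then its arc set splits into a dijoin and a $(\tau-1)$-dijoin. The known proofs rest on total dual integrality for crossing submodular functions. We give an elementary, self-contained proof of about one page. It divides the vector of net outdegrees into $\tau$ integral parts by rounding along circuits, which is possible because the tight constraints span a ring.

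We also give short proofs of their three other principal results, which yield $\tau$ dijoins when a certain parameter $\rho$ is small. All four proofs take place in the given digraph, with no reduction to bipartite digraphs.
\end{abstract}

\noindent{\bf Keywords:} dijoins, Woodall's conjecture, strongly connected orientations, rounding, integer decomposition

\section{Introduction}\label{sec:intro}

Let $D=(V,A)$ be a finite loopless digraph, possibly with parallel and opposite arcs. Call a nonempty proper subset $U$ of $V$ a \emph{shore} if no arc enters it. The set $\delta^+(U)$ of arcs leaving a shore is a \emph{dicut}. An arc set with at least $k$ arcs in each dicut is a \emph{$k$-dijoin}, and for $k=1$ a \emph{dijoin}. Given weights $w\in\Z^A_{\geq0}$, a \emph{$w$-weighted packing} is a list of dijoins that uses each arc $a$ at most $w_a$ times. As in~\cite{ACZ}, we regard an arc of weight $w_a\geq1$ as $w_a$ parallel arcs of weight $1$. Thus $w\in\{0,1\}^A$ throughout, and a packing consists of disjoint dijoins made of weight-$1$ arcs.

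Woodall~\cite{Woodall} conjectured that $\tau$ disjoint dijoins exist whenever all dicuts have size at least $\tau$. The weighted version, proposed by Edmonds and Giles~\cite{EG}, fails by an example of Schrijver~\cite{Schrijver80}. This paper simplifies the proofs of the partial results of Abdi, Cornu\'ejols and Zlatin~\cite{ACZ}.

\subsection{Highlights of this paper}

We need two notions from~\cite{ACZ}.

\begin{DE}
For an integer $\tau\geq2$, let $m_v\in\{0,\ldots,\tau-1\}$ be the remainder of $w(\delta^+(v))-w(\delta^-(v))$ modulo $\tau$, and put $\rho:=\frac1\tau\sum_{v\in V}m_v$. A packing is \emph{equitable} if, on each minimal dicut, the numbers of arcs used by any two of its dijoins differ by at most one.
\end{DE}

\paragraph{Four principal results.} Let $\tau\geq2$ be an integer, and assume that all dicuts of $D$ have weight at least $\tau$. The following statements are due to~\cite{ACZ}, and we keep their labels.
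\begin{enumerate}
\item[{\bf P1}] For $w=\1$, the set $A$ has a partition into a dijoin and a $(\tau-1)$-dijoin.
\item[{\bf P2}] For $\rho\leq1$, some $w$-weighted packing of $\tau$ dijoins is equitable.
\item[{\bf P3}] For $\rho=2$, there is a $w$-weighted packing of $\tau$ dijoins.
\item[{\bf P4}] For $w=\1$ and $\rho=\tau=3$, the set $A$ has a partition into three dijoins.
\end{enumerate}
The main theorem is {\bf P1}, and its entire proof is \S\ref{sec:P1}. We prove all four statements from first principles; only {\bf P4} uses matroids, and it needs nothing beyond the notions of basis, rank and closure.

\subsection{Our approach}

The number of arcs that a set $J$ has in a dicut depends only on the net outdegrees of $J$, so we work with vectors indexed by $V$.

\paragraph{Rounding.} For {\bf P1}, start from $\tau$ copies of $b/\tau$, where $b$ is the net outdegree vector of $A$. Each copy satisfies the inequalities that describe strongly connected reorientations of $D$. We round the copies to integral vectors, keeping these inequalities and the sum $b$. The key observation is that the tight sets of one vector, together with $V$, span a \emph{ring} of functions on $V$. Hence they cut $V$ into blocks with integral sums, and the rounding becomes the familiar one from the proof of Birkhoff's theorem on doubly stochastic matrices.

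\paragraph{Exchanging.} For {\bf P2} and {\bf P3}, we partition the weight-$1$ arcs so that the net outdegrees are as equal as possible. Any such partition proves {\bf P2}, and one with the most dijoins proves {\bf P3}. For {\bf P4} we combine the two methods and finish with the pigeonhole principle.

\subsection{Contextual background}

In the shorthand of~\cite{ACZ}, the results for $\rho\leq 1$, for $\rho\leq2$, and for $\rho\leq\tau=3$ with $w=\1$ are written $[[\wt,\tau,1;\eqt]]$, $[[\wt,\tau,2]]$ and $[[3,3]]$. Examples showing that they are sharp can be found there. To our knowledge Woodall's conjecture is still open (see~\cite{LS}); Cornu\'ejols, Liu and Ravi~\cite{CLR} have shown that $\lfloor\tau/6\rfloor$ disjoint dijoins always exist.

\paragraph{Earlier proofs of P1.} The original proof reduces $D$ to a nearly regular bipartite digraph by means of gadgets. It then applies a theorem of Frank and Tardos~\cite{FT} to obtain a matroid, Fujishige's theorem~\cite{Fujishige} that the intersection of two crossing submodular base systems is box-TDI (see~\cite{Schrijver03}, Theorem 49.8), and the integer decomposition property of matroid base polytopes.

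The simplest proof we know of, and the closest to ours, is by Abdi, Cornu\'ejols and Zambelli~\cite{ACZam}. They avoid the reduction by deriving {\bf P1} from a more general theorem on two submodular flow systems. The integrality in their argument still comes from Fujishige's theorem, and so from the theory of polymatroid intersection and total dual integrality. We take from them the inequalities of Definition~\ref{strong}, the fractional solution $b/\tau$, and the plan of finding an integral vector on $V$ before choosing any arcs. Splitting into $\tau$ parts is the idea of~\cite{ACZ}, and the statement of Theorem~\ref{decomposition} also follows from the general theory of base polyhedra. Our contribution is that the few lines of Lemma~\ref{blocks}, with one alternating circuit, replace all of this theory. Lemma~\ref{realize} is a case of Hakimi's orientation theorem~\cite{Hakimi}, included with its usual proof.

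\paragraph{Earlier proofs of P2--P4.} The only proofs we know of are those in~\cite{ACZ}, and each goes through the reduction; the case $\rho=0$ goes back to M\'esz\'aros~\cite{Meszaros}. Our balanced partitions are a digraph form of de Werra's edge colourings~\cite{deWerra}, and they play the role of the rounded $1$-factors of~\cite{ACZ}. Our proof of {\bf P3} adapts the path exchange in Appendix~B of that paper, without its induction on minimum dicuts. For {\bf P4} we follow its plan of avoiding a restriction isomorphic to $M(K_4)$ in a nine-element matroid. We do not need its results on strongly base orderable matroids, and a short count replaces its classification of seven- and eight-element extensions of $M(K_4)$.

\subsection{Outline of the paper}

We prove {\bf P1} in \S\ref{sec:P1}. Balanced partitions are introduced in \S\ref{sec:P2} and give {\bf P2} there and {\bf P3} in \S\ref{sec:P3}; these two sections are independent of \S\ref{sec:P1}. We prove {\bf P4} in \S\ref{sec:P4} and close with a question in \S\ref{sec:future}.

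\subsection{Notation and terminology}

Put $[k]:=\{1,\ldots,k\}$. For $U\subseteq V$, let $\delta^-(U)$ be the set of arcs entering $U$, let $d^\pm(U):=|\delta^\pm(U)|$, and let $\chi_U$ be the incidence vector of $U$. Recall that $d^-$ is submodular. Two sets $U,W\subseteq V$ \emph{cross} if $U\cap W\neq\emptyset$ and $U\cup W\neq V$. If two shores cross, then their intersection and union are shores. For $x\in\R^V$ write $x(U):=\sum_{v\in U}x(v)$. Floors, products and inequalities of vectors are taken entrywise.

The \emph{net outdegree vector} of $J\subseteq A$ is given by $\partial J(v):=|J\cap\delta^+(v)|-|J\cap\delta^-(v)|$. Summing over a set gives $\partial J(U)=|J\cap\delta^+(U)|-|J\cap\delta^-(U)|$. In particular $\partial J(V)=0$, and
\begin{equation}\label{shore}
|J\cap\delta^+(U)|=\partial J(U)\qquad\text{for every shore }U.
\end{equation}

\section{Splitting a digraph into a dijoin and a $(\tau-1)$-dijoin}\label{sec:P1}

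\subsection{Strong vectors}

\begin{DE}\label{strong}
A vector $x\in\R^V$ is \emph{strong} if $x(V)=0$ and $x(U)+d^-(U)\geq1$ for every nonempty proper subset $U$ of $V$. A set $U$ attaining equality is \emph{tight} for $x$.
\end{DE}

Note that $\partial J(U)+d^-(U)$ counts the arcs entering $U$ once the arcs of $J$ are reversed. Note also that if $\partial J$ is strong, then $J$ is a dijoin by~\eqref{shore}.

\begin{LE}\label{realize}
Every integral strong vector $x$ equals $\partial J$ for some $J\subseteq A$.
\end{LE}
\begin{proof}
Choose $J$ to minimize $\sum_v|\partial J(v)-x(v)|$, and suppose $\partial J\neq x$. Both vectors sum to zero, so $\partial J(t)>x(t)$ for some vertex $t$. Reverse the arcs of $J$, and let $U$ be the set of vertices that can now reach $t$. For $s\in U$, toggling the membership in $J$ of the arcs of a directed $(s,t)$-path adds $\chi_s-\chi_t$ to $\partial J$, so $\partial J(s)\geq x(s)$ by minimality. Thus $\partial J(U)>x(U)$, and in particular $U\neq V$. No arc enters $U$ after the reversal, so $0=\partial J(U)+d^-(U)>x(U)+d^-(U)\geq1$, a contradiction.
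\end{proof}

The \emph{blocks} of a strong vector $x$ are the classes of the relation on $V$ of belonging to exactly the same tight sets. So $V$ and all tight sets are unions of blocks.

\begin{LE}\label{blocks}
For every strong vector $x$ the following hold:
\begin{enumerate}[(1)]
\item if tight sets $U,W$ cross, then $U\cap W$ is tight,
\item $x(B)$ is an integer for every block $B$.
\end{enumerate}
\end{LE}
\begin{proof}
{\bf (1)} The function $g(X):=x(X)+d^-(X)$ is submodular, so $2=g(U)+g(W)\geq g(U\cap W)+g(U\cup W)$, and both terms on the right are at least $1$.

{\bf (2)} Let $R$ consist of the integer linear combinations of $\chi_V$ and the vectors $\chi_U$ with $U$ tight. Then $x^\top y\in\Z$ for all $y\in R$, since this holds for the generators. For tight $U,W$ the product $\chi_U\chi_W=\chi_{U\cap W}$ lies in $R$: it is zero if $U\cap W=\emptyset$, it is $\chi_U+\chi_W-\chi_V$ if $U\cup W=V$, and otherwise it is a generator by~(1). Hence $R$ is a ring with identity $\chi_V$. As $\chi_B$ is a product of vectors $\chi_U$ and $\chi_V-\chi_U$ with $U$ tight, it lies in $R$.
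\end{proof}

\subsection{Rounding}

\begin{theorem}\label{decomposition}
Suppose all dicuts of $D$ have size at least $\tau\geq2$, and let $b:=\partial A$. Then $b=x_1+\cdots+x_\tau$ for some integral strong vectors $x_i\geq\lfloor b/\tau\rfloor$.
\end{theorem}
\begin{proof}
The vector $b/\tau$ is strong. Indeed, its inequality for $U$ reads $d^+(U)+(\tau-1)d^-(U)\geq\tau$. This is clear if $d^+(U)$ and $d^-(U)$ are both positive, and if one of them is zero, then the other is the size of a dicut.

Therefore the real $\tau\times V$ matrices whose rows $x_i$ are strong, are at least $\lfloor b/\tau\rfloor$, and sum to $b$ form a nonempty polytope. Take an extreme point of it. Partition its entries in two ways: into the columns, and into the sets $\{i\}\times B$ where $B$ is a block of $x_i$. Every part has an integral sum, by the integrality of $b$ and Lemma~\ref{blocks}~(2).

Form a bipartite graph on the parts of the two partitions, in which each non-integral entry is an edge joining the two parts that contain it. No node has degree one. So if there is an edge, then there is a circuit. Add $\varepsilon$ and $-\varepsilon$ alternately to its entries. The sum of each part is unchanged, and hence so are $\sum_ix_i$, each $x_i(V)$, and each $x_i(U)$ with $U$ tight for $x_i$. All other constraints on the altered entries were strict. The matrix thus stays in the polytope for small $\varepsilon$ of either sign, contradicting extremality. So all entries are integers.
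\end{proof}

\begin{theorem}[{\bf P1}]
If all dicuts of $D$ have size at least $\tau\geq2$, then some dijoin $J$ has the property that $A-J$ is a $(\tau-1)$-dijoin.
\end{theorem}
\begin{proof}
Take $x_1,\ldots,x_\tau$ from Theorem~\ref{decomposition}, and by Lemma~\ref{realize} take $J$ with $\partial J=x_1$. Then $\partial(A-J)=x_2+\cdots+x_\tau$. On a shore $U$ we have $x_i(U)\geq1$ for all $i$. By~\eqref{shore}, the dicut $\delta^+(U)$ contains at least one arc of $J$ and at least $\tau-1$ arcs of $A-J$.
\end{proof}

\section{$[[\wt,\tau,1;\eqt]]$ holds.}\label{sec:P2}

\subsection{Exchanges and balanced partitions}

\begin{LE}\label{exchange}
Let $K,L\subseteq A$ be disjoint, and let $z:=\partial K-\partial L$. There are vertex pairs $(s_j,t_j)$, $j\in[k]$, in which each $v$ occurs $\max\{z(v),0\}$ times as an $s_j$ and $\max\{-z(v),0\}$ times as a $t_j$, with the following property. For each $I\subseteq[k]$, the set $K\cup L$ has a partition $K',L'$ with
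\[
\partial K'=\partial K-\sum_{j\in I}(\chi_{s_j}-\chi_{t_j}),\qquad
\partial L'=\partial L+\sum_{j\in I}(\chi_{s_j}-\chi_{t_j}).
\]
\end{LE}
\begin{proof}
The arcs of $K$ and the reversed arcs of $L$ form a digraph with net outdegree vector $z$. Repeatedly remove from it a directed path from a vertex of positive net outdegree to one of negative net outdegree. Such a path exists as long as some net outdegree is positive, since the net outdegrees of the vertices reachable from a given vertex have a nonpositive sum. Let the $j$th path go from $s_j$ to $t_j$. Given $I$, move each arc on the paths indexed by $I$ from $K$ to $L$ or from $L$ to $K$.
\end{proof}

\begin{DE}
A partition $J_1,\ldots,J_k$ of an arc set, with empty parts allowed, is \emph{balanced} if $|\partial J_i(v)-\partial J_j(v)|\leq1$ for all $i,j\in[k]$ and $v\in V$.
\end{DE}

\begin{LE}\label{balanced}
For every $k\geq1$, every arc set has a balanced partition into $k$ parts.
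\end{LE}
\begin{proof}
Choose a partition minimizing $\sum_i\sum_v\partial J_i(v)^2$. Suppose $z:=\partial J_i-\partial J_j$ has $z(s)\geq2$. Lemma~\ref{exchange} provides a pair $(s,t)$ with $z(t)\leq-1$. Exchanging on this pair changes the sum by $(2-2z(s))+(2+2z(t))<0$, a contradiction.
\end{proof}

\subsection{Equitable packings}

For the rest of the paper, all dicuts have weight at least $\tau\geq2$. Let $F$ be the set of weight-$1$ arcs, and put
\[
b:=\partial F,\qquad f:=\lfloor b/\tau\rfloor,\qquad m:=b-\tau f.
\]
Then $m\geq0$, $m(V)=\tau\rho$ and $f(V)=-\rho$. A partition $J_1,\ldots,J_\tau$ of $F$ is balanced exactly when $\partial J_i=f+\chi_{Q_i}$ for some sets $Q_i\subseteq V$. In that case $|Q_i|=\rho$ and $\sum_i\chi_{Q_i}=m$. By~\eqref{shore}, every shore $U$ satisfies
\begin{equation}\label{count}
|J_i\cap\delta^+(U)|=f(U)+|Q_i\cap U|\qquad(i\in[\tau]),
\end{equation}
and these $\tau$ numbers add up to $b(U)\geq\tau$.

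\begin{theorem}[{\bf P2}]
If $\rho\leq1$, then every balanced partition of $F$ into $\tau$ parts is an equitable packing of dijoins.
\end{theorem}
\begin{proof}
Since $|Q_i|\leq1$, the numbers in~\eqref{count} differ by at most one. Their sum is at least $\tau$, so none is zero.
\end{proof}

\section{$[[\wt,\tau,2]]$ holds.}\label{sec:P3}

\begin{theorem}[{\bf P3}]
If $\rho=2$, then $F$ has a partition into $\tau$ dijoins.
\end{theorem}
\begin{proof}
We begin with an observation about any balanced partition of $F$ into $\tau$ parts.

\begin{claim}\label{miss}
If $J_i$ misses the dicut of a shore $U$, then $f(U)=0$, $Q_i\cap U=\emptyset$, and $Q_j\subseteq U$ for some $j$.
\end{claim}
\begin{cproof}
One of the numbers in~\eqref{count} is $0$, so another is at least $2$. Now use $|Q_i|=|Q_j|=2$.
\end{cproof}

Choose a balanced partition $J_1,\ldots,J_\tau$ with as many dijoins as possible, and suppose $J_1$ is not a dijoin. Let $U$ be a minimal shore whose dicut is missed by $J_1$. By Claim~\ref{miss}, $f(U)=0$, $Q_1\cap U=\emptyset$ and, say, $Q_2\subseteq U$. Apply Lemma~\ref{exchange} to $J_2,J_1$ and exchange on one pair, which swaps a vertex of $Q_2$ with a vertex of $Q_1$. We obtain a balanced partition $J_1',J_2',J_3,\ldots,J_\tau$ in which each of $Q_1',Q_2'$ has exactly one vertex in $U$. The next claim contradicts our choice and so completes the proof.

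\begin{claim}
Both $J_1'$ and $J_2'$ are dijoins.
\end{claim}
\begin{cproof}
Suppose $J_i'$ misses the dicut of a shore $W$, and write $Q_i'=\{p,q\}$ with $p\in U$ and $q\notin U$. By Claim~\ref{miss}, $f(W)=0$ and $p,q\notin W$. Since $m(V)=2\tau$ and $m(q)\geq1$,
\begin{equation}\label{avoid}
b(X)=\tau f(X)+m(X)<\tau\,(f(X)+2)\qquad\text{whenever }q\notin X.
\end{equation}
If $U,W$ were disjoint, then $f(U\cup W)=0$ and $b(U\cup W)\geq2\tau$, contrary to~\eqref{avoid}. Hence $U\cap W$ and $U\cup W$ are shores avoiding $q$. On both we have $b\geq\tau$, and so $f\geq0$ by~\eqref{avoid}. The two values of $f$ add up to $f(U)+f(W)=0$, so $f(U\cap W)=0$. By~\eqref{count}, $J_1$ misses the dicut of $U\cap W$. As $p\in U-W$, this contradicts the minimality of $U$.
\end{cproof}
\end{proof}

\section{$[[3,3]]$ holds.}\label{sec:P4}

Here $w=\1$ and $\rho=\tau=3$, so $F=A$, $m(V)=9$ and $f(V)=-3$.

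\subsection{A matroid on nine tokens}

Place $m(v)$ \emph{tokens} on each vertex $v$, and let $E$ be the set of all nine tokens. For $Q\subseteq E$, let $n_Q(v)$ be the number of tokens of $Q$ on $v$. Call $Q$ a \emph{basis} if $f+n_Q$ is strong; this forces $|Q|=3$. Theorem~\ref{decomposition} says that $E$ can be partitioned into three bases. The next lemma is an instance of the theorem of Frank and Tardos~\cite{FT}.

\begin{LE}
The bases are the bases of a matroid of rank three on $E$.
\end{LE}
\begin{proof}
Let $Q,Q'$ be bases, let $e\in Q-Q'$ be a token on $v$, and put $x:=f+n_Q$ and $x':=f+n_{Q'}$. Let $U_1,\ldots,U_k$ be the minimal sets that contain $v$ and are tight for $x$, and let $X$ be their intersection ($X=V$ if $k=0$). By Lemma~\ref{blocks}~(1) no two of them cross, so $V-X$ is the disjoint union of the sets $V-U_j$. Since $x'(U_j)\geq x(U_j)$ for all $j$ and $x'(V)=x(V)$, we get $x'(X)\geq x(X)$. As $v\in X$, some token $e'\in Q'-Q$ lies on a vertex $u\in X$. Every tight set containing $v$ also contains $u$, and $x$ is integral, so $x-\chi_v+\chi_u$ is strong. That is, $Q-e+e'$ is a basis.
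\end{proof}

\subsection{Three dijoins}

\begin{theorem}[{\bf P4}]
The set $A$ has a partition into three dijoins.
\end{theorem}
\begin{proof}
Suppose not. In Claims 1--3, let $S$ be the union of any two parts of any partition of $E$ into three bases. Then $S$ has no loops, and a subset of $S$ of rank $k$ has at most $2k$ tokens. A \emph{transversal} of a partition of $S$ into three pairs is a triple with one token from each pair.

\begin{claim}\label{pairs}
$S$ has a partition into three pairs such that, for each transversal $T$, at least one of $T,S-T$ is dependent.
\end{claim}
\begin{cproof}
By Lemma~\ref{realize} there is a dijoin $J$ with $\partial J=f+n_{E-S}$. Then $\partial(A-J)=2f+n_S$. Take a balanced partition $K,L$ of $A-J$. Both $\partial K$ and $\partial L$ are at least $f$, so $\partial K=f+n_{T_0}$ and $\partial L=f+n_{T_1}$ for a partition of $S$ into triples $T_0,T_1$. Pair tokens of $T_0$ with tokens of $T_1$ on the same vertex for as long as possible, and pair the remaining tokens according to the pairs $(s_j,t_j)$ of Lemma~\ref{exchange}. By that lemma, for each transversal $T$ the set $A-J$ splits into two sets with net outdegree vectors $f+n_T$ and $f+n_{S-T}$. If $T$ and $S-T$ were bases, these two sets and $J$ would be three dijoins.
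\end{cproof}

Name the pairs $\{p,p'\},\{q,q'\},\{r,r'\}$, and write triples without braces.

\begin{claim}\label{cube}
Of any two transversals that share two tokens, exactly one is dependent.
\end{claim}
\begin{cproof}
First, tokens from different pairs are not parallel. For suppose $p,q$ are parallel. Apply Claim~\ref{pairs} to $pq'r$ and to $pq'r'$, and substitute $p$ for $q$ in their complements. We find that one of $pq'r,\ pp'r'$ is dependent, and so is one of $pq'r',\ pp'r$. In all four cases the two dependent triples have the form $pst,\ pst'$ with distinct $s,t,t'\in\{p',q',r,r'\}$. Since $pqs$ cannot have rank one, $\{p,s\}$ is independent. Its closure has rank two and contains the five tokens $p,q,s,t,t'$, which is impossible.

Next suppose two transversals sharing two tokens, say $pqr$ and $pqr'$, are both dependent. The closure of $\{p,q\}$ contains $r,r'$, and hence contains neither $p'$ nor $q'$. It is spanned by $\{p,r\}$ and also by $\{q,r'\}$. So $pq'r$ and $p'qr'$ are both bases, contrary to Claim~\ref{pairs}.

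The dependent transversals therefore form a stable set in the cube graph on the eight transversals. By Claim~\ref{pairs} there are at least four of them, so they cover all twelve edges of the cube.
\end{cproof}

\begin{claim}\label{three}
The following hold:
\begin{enumerate}[(1)]
\item no two dependent triples in $S$ share two tokens,
\item any two tokens of $S$ lie in the same part of some partition of $S$ into two bases,
\item if $B,B'$ are bases partitioning $S$, then at least two tokens of $B'$ each form a dependent triple with two tokens of $B$.
\end{enumerate}
\end{claim}
\begin{cproof}
Every triple that is not a transversal is a basis. Consider $pp'q$, say. By Claim~\ref{cube} we may assume that $pqr$ is dependent, and then $pqr'$ and $p'qr$ are bases. So $\{p,q\}$ is independent, and its closure contains $r$ but not $p'$. Thus $pp'q$ is a basis.

Now (1) follows from Claim~\ref{cube}. By Claim~\ref{pairs}, the partitions of $S$ into two bases are exactly those of the form $B=pp'q$, $B'=q'rr'$, up to renaming. This gives (2). For (3), Claim~\ref{cube} shows that each of $r,r'$ forms a dependent triple with $\{p,q\}$ or with $\{p',q\}$.
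\end{cproof}

Let $Q_1,Q_2,Q_3$ be bases partitioning $E$. Apply Claim~\ref{three}~(3) to $Q_1\cup Q_3$ and to $Q_2\cup Q_3$. It gives four tokens of $Q_1\cup Q_2$, each forming a dependent triple with two tokens of $Q_3$. Since $Q_3$ has only three $2$-element subsets, two of these four tokens, say $s$ and $t$, use the same subset $\{e,e'\}$. By Claim~\ref{three}~(2), we can repartition $Q_1\cup Q_2$ into bases $Q_1',Q_2'$ with $s,t\in Q_1'$. But then $Q_1'\cup Q_3$ contains the dependent triples $ee's$ and $ee't$, contradicting Claim~\ref{three}~(1).
\end{proof}

\section{A direction for further research}\label{sec:future}

Applying Lemma~\ref{realize} to all $\tau$ vectors of Theorem~\ref{decomposition} gives dijoins $J_1,\ldots,J_\tau$ with $\sum_i|J_i\cap C|=|C|$ for every dicut $C$. What separates this from Woodall's conjecture is that the $J_i$ may overlap. The proof of {\bf P4} removes the overlap by choosing one dijoin and then splitting the remaining arcs in two. For larger $\tau$ the remaining arcs would have to be split further, and our argument does not settle the following case.

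\begin{QU}
Suppose $w=\1$, $\rho=3$, and all dicuts have size at least $\tau\geq4$. Does $D$ have $\tau$ disjoint dijoins?
\end{QU}

{\small
\begin{thebibliography}{99}

\bibitem{ACZam} A.~Abdi, G.~Cornu\'ejols and G.~Zambelli. Arc connectivity and submodular flows in digraphs. \emph{Combinatorica}, 44, 2024. arXiv:2310.19472.

\bibitem{ACZ} A.~Abdi, G.~Cornu\'ejols and M.~Zlatin. On packing dijoins in digraphs and weighted digraphs. \emph{SIAM J. Discrete Math.}, 37(4):2417--2461, 2023. arXiv:2202.00392.

\bibitem{CLR} G.~Cornu\'ejols, S.~Liu and R.~Ravi. Approximately packing dijoins via nowhere-zero flows. arXiv:2311.04337.

\bibitem{deWerra} D.~de Werra. Equitable colorations of graphs. \emph{Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle}, 5:3--8, 1971.

\bibitem{EG} J.~Edmonds and R.~Giles. A min-max relation for submodular functions on graphs. \emph{Ann. Discrete Math.}, 1:185--204, 1977.

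\bibitem{FT} A.~Frank and \'E.~Tardos. Matroids from crossing families. In \emph{Finite and Infinite Sets}, pages 295--304. North-Holland, 1984.

\bibitem{Fujishige} S.~Fujishige. Structures of polyhedra determined by submodular functions on crossing families. \emph{Math. Programming}, 29:125--141, 1984.

\bibitem{Hakimi} S.~L.~Hakimi. On the degrees of the vertices of a directed graph. \emph{J. Franklin Inst.}, 279:290--308, 1965.

\bibitem{LS} S.~Liu and O.~Silina. Lattice structure and efficient basis construction for strongly connected orientations. arXiv:2603.17424, 2026.

\bibitem{Meszaros} A.~M\'esz\'aros. A note on disjoint dijoins. \emph{Combinatorica}, 38:1485--1488, 2018.

\bibitem{Schrijver80} A.~Schrijver. A counterexample to a conjecture of Edmonds and Giles. \emph{Discrete Math.}, 32:213--214, 1980.

\bibitem{Schrijver03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

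\bibitem{Woodall} D.~R.~Woodall. Menger and K\"onig systems. In \emph{Theory and Applications of Graphs}, Lecture Notes in Math. 642, pages 620--635. Springer, 1978.

\end{thebibliography}}

\end{document}
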